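# Real Hurwitz numbers and fermionic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of real ramified covers of a real curve depends on the order of the real branch points. Itenberg and Zvonkine found signs which remove this dependence for polynomials. We determine the sets of ramification indices for which such signs exist in every degree and genus, when invariance is required at each degenerate cover separately: the indices must be all odd, or all at most two. In the odd case the sign is the parity of the number of real circles of the cover, and we compute the signed count as a sum over partitions. The construction averages a fermionic boundary condition over finite covers, following Gunningham's treatment of spin Hurwitz numbers.

---

A complex Hurwitz number does not depend on where the branch points are. Its real analogue does, because real covers can appear or disappear when two real branch points pass through each other. One would like to attach a sign to each real cover so that the total is constant. The total then bounds the number of real covers from below, for every position of the branch points.

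Let $Y$ be a connected real curve with real locus $\mathbb RY$, and write $b_0$ for the number of connected components. Our first result is a signed count of this kind in arbitrary genus. It is given by a sum over the set $\mathrm P(n)$ of partitions of $n$, which index the irreducible representations $V^\nu$ of $S_n$.

**Theorem 0.1.** *Let $\lambda^1,\dots,\lambda^k$ be partitions of $n$ into odd parts. Summing over the possibly disconnected real covers $f:X\to Y$ with these profiles at $k$ real branch points, we have*
$$\sum_f\frac{(-1)^{b_0(\mathbb RX)}}{\#\mathrm{Aut}(f)}=(-1)^{n\,b_0(\mathbb RY)}\sum_{\nu\in \mathrm P(n)}\Big(\frac{\dim V^\nu}{n!}\Big)^{\chi(Y)/2}\prod_{i=1}^k g^\nu_{\lambda^i},$$
*where the $g^\nu_\lambda$ are the explicit constants of Theorem 1.5. In particular, the sum is independent of the positions of the branch points.*

**Remark 0.2.** The sign is the same for all real rational functions. It will follow that the actual number of real rational functions with given odd profiles is independent of the order of the real branch points. In positive genus the sign is needed (Example 3.2).

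Itenberg and Zvonkine [IZ] constructed an invariant signed count of real polynomials; see also Ding [D2]. El Hilany and Rau [ER] extended it to rational functions whose only finite pole is simple. To our knowledge, the existence of such signs has remained open for general rational functions and in positive genus, and in particular for real double Hurwitz numbers. Lower bounds for the latter were obtained by tropical methods in [R], [D1] and [DLLY]. Guidoni [Gui] defined signed counts in all genera when the branch points come in conjugate pairs, so that the question of order does not arise.

The problem needs some condition on the signs. In the absence of automorphisms the real count has the parity of the complex one, so signs could always be distributed by hand to give the total $0$ or $1$. We call a sign rule *local* if, whenever two real branch points collide, each limiting cover has the same signed number of real smoothings on the two sides of the collision (Definition 1.2). Signs which come from an orientation of the real Hurwitz space are local.

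**Theorem 0.3.** *Let $R$ be a set of positive integers containing $1$. The real covers with ramification indices in $R$ admit a local sign rule if and only if one of the following holds.*

* *All elements of $R$ are odd. One can then take the sign $(-1)^{b_0(\mathbb RX)}$.*
* *$R=\{1,2\}$. One can then take the sign $(-1)^{p(f)}$, where $p(f)$ is the number of conjugate pairs of non-real ramification points lying over real branch points.*

*For any other $R$ there is no local sign rule, even for rational functions with only real branch points.*

The failure is not confined to special examples. Suppose we fix some profiles, pad them with ones, and let all other branch points be real and simple, as in the study of real double Hurwitz numbers. Then in every genus and every large degree, a local sign rule exists exactly when no part exceeds $2$ (Theorem 1.6).

The method comes from Gunningham's paper [Gun]. He averages the parity field theory over $n$-fold covers, and obtains a semisimple algebra which computes spin Hurwitz numbers. Covers of even degree of the bounding spin circle drop out of his theory, because a deck transformation acts by $-1$ on an odd line. We place the odd line on the real locus instead. The same cancellation then removes the collisions which would destroy invariance, and the averaged boundary condition contains each irreducible representation of $S_n$ exactly once.

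### Outline of the paper

Section 1 gives the definitions and the general statements. In Section 2 we average the boundary condition and derive the formula. Section 3 proves that the two sign rules are local, and Section 4 proves the non-existence results. In Section 5 we show that the invariants are large.

## 1. Preliminaries and Main Results

### 1.1. Ordinary Hurwitz numbers

Covers may be disconnected unless we say otherwise, and they are counted with weight $1/\#\mathrm{Aut}$. Let $\mathrm{ch}^\nu$ be the character of $V^\nu$. Let $\omega^\nu_\mu$ be the scalar by which the sum of all permutations of cycle type $\mu$ acts on $V^\nu$.

**Theorem 1.1** (Frobenius, Frobenius–Schur [FS]). *Let $S$ be a closed connected surface, orientable or not. The number of $n$-fold covers of $S$ with profiles $\mu^1,\dots,\mu^l$ is*
$$\sum_{\nu\in\mathrm P(n)}\Big(\frac{\dim V^\nu}{n!}\Big)^{\chi(S)}\prod_j\omega^\nu_{\mu^j}.$$

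### 1.2. Real covers and involutions

A *real curve* is a compact Riemann surface with an antiholomorphic involution. A *real cover* is an equivariant ramified cover $f:X\to Y$, and its automorphisms are required to be equivariant. We recall the standard combinatorial description; see [AN] and [GMR]. The identity permutation counts as an involution.

Let $Q$ be the quotient of $Y$ by its involution. It is a surface with boundary $\mathbb RY$, and $\chi(Q)=\chi(Y)/2$. The real branch points cut $\mathbb RY$ into arcs. A real cover of $Y$ amounts to a cover of $Q$, ramified only at the images of the non-real branch points, together with an involution of the sheets along each arc. The fixed points of this involution are the real points over the arc.

Let $\tau,\tau'$ be the involutions on the two sides of a real branch point $y$. The monodromy around $y$ is $\tau\tau'$. Let $G(\tau,\tau')$ be the graph on the set of sheets whose edges are the transpositions of $\tau$ and those of $\tau'$. Its components are of two kinds.

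* A path with $e$ vertices is an $e$-cycle of $\tau\tau'$. It corresponds to a real point of index $e$ over $y$.
* A circuit with $2e$ vertices (a double edge if $e=1$) consists of two $e$-cycles of $\tau\tau'$. It corresponds to a conjugate pair of points of index $e$.

A path is *even* or *odd* according to its number of vertices. The two ends of an even path are fixed by the same involution. Thus $f|_{\mathbb RX}$ has a local extremum there, which we call a *fold*.

An odd path joins a fixed point of $\tau$ to a fixed point of $\tau'$. If $G(\tau,\tau')$ has no even path, its paths therefore define a bijection
$$\pi(\tau,\tau'):\mathrm{Fix}\,\tau\longrightarrow\mathrm{Fix}\,\tau' .$$
This is continuation along $\mathbb RX$.

When $Y=\mathbb P^1$ and all branch points are real, a real cover is a closed *chain* of involutions $(\tau_0,\tau_1,\dots,\tau_k=\tau_0)$, up to relabelling of the sheets. Each step of the chain is a branch point.

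### 1.3. Sign rules

A *weight* on a class of real covers is a real-valued function which is invariant under isomorphism and under isotopies of the branch points that keep them distinct. A *sign rule* is a weight with values $\pm1$.

Let $D$ be a small conjugation-invariant disc containing two real branch points $y,y'$ and no others. Fix a real cover $O$ of the complement of $D$, and number its sheets over the upper half of $\partial D$. This gives involutions $\tau_0$ and $\tau_2$ to the left and right of $D$. An extension of $O$ over $D$ is specified by a third involution $\tau_1$, on the middle arc. We denote the resulting cover by $f(\tau_1)$.

Put $c=\tau_0\tau_2$, and let $Z$ be the abelian group generated by the individual cycles of $c$. The monodromy $a$ around $y$ is $\tau_0\tau_1$ if $y$ is to the left of $y'$, and $\tau_1\tau_2$ if it is to the right. Conjugating $a$ by $Z$ reglues the circles over $\partial D$ by deck transformations.

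As $y$ and $y'$ collide, the cover tends to the admissible cover obtained by pinching these circles [HM]. This limit is specified by $O$ and the $Z$-conjugacy class of $a$.

**Definition 1.2.** A weight $\varepsilon$ is *local* if, for every $O$ and every $Z$-conjugacy class $\mathcal A\subset S_n$ arising from the given class of covers,
$$\sum_{\tau_1:\ \tau_0\tau_1\in\mathcal A}\varepsilon(f(\tau_1))=\sum_{\tau_1:\ \tau_1\tau_2\in\mathcal A}\varepsilon(f(\tau_1)).\tag{1}$$

An orientation of the real Hurwitz space would give such an equality on each real analytic branch through the limit. Condition (1) only requires it for the sum over these branches.

**Lemma 1.3.** *Let $\varepsilon$ be local. The sum of $\varepsilon(f)/\#\mathrm{Aut}(f)$ over real covers with given profiles is independent of the order of the branch points on each circle of $\mathbb RY$. The same holds for connected covers.*

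*Proof.* The profiles at $y$ and $y'$ are the cycle types of $a$ and $a^{-1}c$. The components of the cover over $D$ are the orbits of $\langle a,c\rangle$. All of these depend only on $\mathcal A$. Now sum (1) over the relevant classes $\mathcal A$, and over $O$ with weight $1/\#\mathrm{Aut}(O)$. ∎

### 1.4. Signed real Hurwitz numbers

Put $\varepsilon_-(f)=(-1)^{b_0(\mathbb RX)}$ if $f$ has no folds, and $\varepsilon_-(f)=0$ otherwise. If all indices over the real branch points are at most $2$, put $\varepsilon_+(f)=(-1)^{p(f)}$. In both cases the profiles at non-real branch points are arbitrary.

**Theorem 1.4.** *The weights $\varepsilon_-$ and $\varepsilon_+$ are local.*

For a cover without folds, $O$ determines whether $\mathbb RX$ is empty. So Remark 0.2 follows from Theorem 1.4 and the proof of Lemma 1.3.

To state the formula, let $\nu\in\mathrm P(n)$ have $m$ odd parts. Choose an involution $\tau$ with $m$ fixed points, and let $K$ be its centralizer. For $h\in S_n$ put $\tau'=h\tau h^{-1}$. If $G(\tau,\tau')$ has no even path and $\tau\tau'$ has type $\lambda$, let $s_\lambda(h)$ be the sign of the permutation $\pi(\tau,\tau')^{-1}h$ of $\mathrm{Fix}\,\tau$. Otherwise put $s_\lambda(h)=0$.

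**Theorem 1.5** (The real Hurwitz formula). *For real covers of $Y$ with arbitrary profiles $\lambda^i$ at real branch points and $\mu^j$ at conjugate pairs of branch points,*
$$\sum_f\frac{\varepsilon_-(f)}{\#\mathrm{Aut}(f)}=(-1)^{n\,b_0(\mathbb RY)}\sum_{\nu\in\mathrm P(n)}\Big(\frac{\dim V^\nu}{n!}\Big)^{\chi(Y)/2}\prod_i g^\nu_{\lambda^i}\prod_j\omega^\nu_{\mu^j},$$
*where*
$$g^\nu_\lambda=\frac1{\#K}\sum_{h\in S_n}s_\lambda(h)\,\mathrm{ch}^\nu(h).$$
*In particular, writing $\nu_1\ge\nu_2\ge\cdots$,*
$$g^\nu_{(3,1^{n-3})}=\binom m2+\sum_{i:\ \nu_i\text{ odd}}(\nu_i-i).$$

Covers with odd profiles have no folds, so Theorem 0.1 is a special case.

**Theorem 1.6.** *Let $\lambda^1,\dots,\lambda^k$ be partitions with all parts at least $2$. Let $g\ge0$ and $n\ge|\lambda^1|+\dots+|\lambda^k|+3$. Consider the connected real covers of $\mathbb P^1$ of degree $n$ and genus $g$ which have profiles $(\lambda^i,1,\dots,1)$ at $k$ real points, and whose other branch points are real and simple. These covers admit a local sign rule if and only if every part of every $\lambda^i$ equals $2$.*

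The case $k=2$ is that of real double Hurwitz numbers. The covers in [IZ] and [ER] have a pole of order at least $n-1$, so they lie outside the range of this theorem.

## 2. Averaging boundary conditions over finite covers

### 2.1. The boundary modules

The field theory which counts covers of $Q$ assigns $\mathbb C[S_n]$ to a point, and a boundary condition for it is a module. Attach a line $L$ to each real sheet and sum over all real structures on the fibre. This gives the module
$$M(L)=\bigoplus_{\tau^2=1}L^{\otimes\,\mathrm{Fix}\,\tau}.$$
Taking $L$ even or odd, and applying the Koszul sign rule, we obtain
$$M^+=\bigoplus_{\tau^2=1}\mathbb C e_\tau,\qquad M^-=\bigoplus_{\tau^2=1}\textstyle\bigwedge^{\rm top}\mathbb C^{\mathrm{Fix}\,\tau}.$$

A real branch point acts on these modules by an $S_n$-equivariant operator.

* The operator $T^-_\lambda$ has $(\tau,\tau')$ component $\bigwedge^{\rm top}\pi(\tau,\tau')$ if $\tau\tau'$ has type $\lambda$ and $G(\tau,\tau')$ has no even path. Its other components are zero.
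* For $\lambda$ with parts at most $2$, we set $T^+_\lambda e_\tau=\sum(-1)^{p(\tau,\tau')}e_{\tau'}$. The sum is over $\tau'$ with $\tau\tau'$ of type $\lambda$, and $p(\tau,\tau')$ is the number of circuits of length four in $G(\tau,\tau')$.

### 2.2. Computing the invariants

For a circle $C$ of $\mathbb RY$, let $T^\pm_C$ be the product, in order, of the operators of the branch points on $C$. Put $\eta_+=1$ and $\eta_-=(-1)^{n\,b_0(\mathbb RY)}$.

**Proposition 2.1.** *We have*
$$\sum_f\frac{\varepsilon_\pm(f)}{\#\mathrm{Aut}(f)}=\eta_\pm\sum_{\nu}\Big(\frac{\dim V^\nu}{n!}\Big)^{\chi(Y)/2}\prod_j\omega^\nu_{\mu^j}\prod_C\mathrm{tr}\big(T^\pm_C\mid\mathrm{Hom}_{S_n}(V^\nu,M^\pm)\big).$$

*Proof.* Fix a cover of $Q$, with monodromy $h$ along $C$. Expand the trace $\theta_C(h)=\mathrm{tr}(hT^\pm_C\mid M^\pm)$ as a sum over sequences of involutions. These are the possible choices of involutions along the arcs of $C$.

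For $M^+$, each term is the contribution of $C$ to $(-1)^{p(f)}$. For $M^-$, a term vanishes if there is a fold. Otherwise it is the sign of the permutation of the $m$ real sheets obtained by going once around $C$. The cycles of this permutation are the circles of $\mathbb RX$ over $C$, and $m\equiv n \pmod 2$. So the term is $(-1)^n$ times the contribution of $C$ to $(-1)^{b_0(\mathbb RX)}$.

It remains to sum $\prod_C\theta_C$ over covers of $Q$. Cap each $C$ by a disc containing one branch point, and apply Theorem 1.1. Each cap raises the Euler characteristic by one, and so contributes
$$\frac{\dim V^\nu}{n!}\sum_\mu\theta_C(\mu)\,\omega^\nu_\mu=\langle\theta_C,\mathrm{ch}^\nu\rangle .$$
This is the trace of $T_C^\pm$ on $\mathrm{Hom}_{S_n}(V^\nu,M^\pm)$. ∎

### 2.3. Proof of Theorem 1.5

The module $M^-$ is the involution model of Inglis, Richardson and Saxl [IRS]. We recall its decomposition.

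The permutation module of $S_{2j}$ on perfect matchings is the sum of the $V^\xi$ for $\xi$ with even parts, each taken once [Mac, VII.2]. The part of $M^-$ with $m=n-2j$ fixed points is induced from the product of this module with the sign representation of $S_m$. By Pieri's rule, we must add a vertical strip of size $m$ to each $\xi$. Every $\nu$ with $m$ odd parts arises exactly once, from the partition $\xi=\nu^\circ$ obtained by lowering its odd parts by one. No other $\nu$ arises.

Thus each $\mathrm{Hom}_{S_n}(V^\nu,M^-)$ is a line, on which $T^-_\lambda$ acts by a scalar. By Proposition 2.1 it suffices to identify this scalar with $g^\nu_\lambda$.

Let $v$ span the summand of $M^-$ indexed by $\tau$, and let $v_\nu$ be its component in $V^\nu$. The group $K$ acts on $v$ by a character. By Frobenius reciprocity, $v_\nu$ spans the corresponding eigenspace of $V^\nu$.

The element $x=\frac1{\#K}\sum_h s_\lambda(h)h$ maps $V^\nu$ into this eigenspace. It satisfies $xv=T^-_\lambda v$ by the definition of $s_\lambda$. The scalar is therefore $\mathrm{ch}^\nu(x)=g^\nu_\lambda$.

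For $\lambda=(3,1^{n-3})$, we obtain $T^-_\lambda v$ by applying to $v$ the sum of all transpositions of a fixed point of $\tau$ with a non-fixed point. This is the sum of all transpositions in $S_n$, minus the corresponding sums in $S_{2j}$ and $S_m$. The sum of all transpositions acts on an irreducible representation by the sum of the contents of its diagram. Since $v_\nu$ lies in $V^{\nu^\circ}\otimes\mathrm{sgn}$, the scalar is $\sum_{\nu_i\text{ odd}}(\nu_i-i)+\binom m2$. ∎

## 3. Collisions of branch points

We keep the notation of Section 1.3 and write $G=G(\tau_0,\tau_2)$. The index sets of the two sums in (1) will be called the *left set* and the *right set*.

### 3.1. Regluing

**Lemma 3.1.**

1. *The reversal $\kappa$ of an even path of $G$ lies in $Z$ and commutes with $\tau_0$ and $\tau_2$. The map $\tau_1\mapsto\kappa\tau_1\kappa$ preserves the left set and the right set.*
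2. *Suppose that $G$ has no even path. Then there is a permutation $\rho$ which preserves each component of $G$ and exchanges $\tau_0$ and $\tau_2$ by conjugation, such that $\tau_1\mapsto\rho\tau_1\rho^{-1}$ is a bijection from the left set to the right set.*

*Proof.* (1) An even path has an odd number of edges, so its reversal commutes with both involutions. It therefore commutes with the cycle of $c$ on that path, and is a power of that cycle. The last assertion follows.

(2) Define $z\in Z$ as follows. On a path with $e$ vertices, let $z=c^{(e-1)/2}$. On a circuit, let $z$ be $c^{-1}$ on one of the two cycles of $c$ and the identity on the other. Since $\tau_0$ inverts $c$, we have $z\tau_0z^{-1}=c^{-1}\tau_0=\tau_2$.

Put $\rho=z\tau_0$. It conjugates $\tau_0$ to $\tau_2$ and inverts $c$, so it conjugates $\tau_2$ to $\tau_0$. Finally,
$$(\rho\tau_1\rho^{-1})\tau_2=\rho\,\tau_1\tau_0\,\rho^{-1}=z(\tau_0\tau_1)z^{-1}.\qquad∎$$

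Part (2) is a form of Gelfand's trick for proving that a Hecke algebra is commutative.

### 3.2. Proof of Theorem 1.4 for $\varepsilon_-$

We may assume that $O$ has no folds, and discard those $\tau_1$ for which $f(\tau_1)$ has a fold. Both maps of Lemma 3.1 respect this. Continuation of the real locus across $D$ is the bijection
$$\varphi=\pi(\tau_1,\tau_2)\,\pi(\tau_0,\tau_1):\mathrm{Fix}\,\tau_0\longrightarrow\mathrm{Fix}\,\tau_2 .$$
Two extensions of $O$ have the same value of $\varepsilon_-$ exactly when their bijections differ by an even permutation.

Suppose that $G$ has an even path, with reversal $\kappa$. Replacing $\tau_1$ by $\kappa\tau_1\kappa$ replaces $\varphi$ by $\kappa\varphi\kappa$. Now $\kappa$ is a transposition on one of the sets $\mathrm{Fix}\,\tau_0$, $\mathrm{Fix}\,\tau_2$ and the identity on the other. So the sign changes, and both sides of (1) vanish. This is the boundary version of the cancellation in [Gun, §4.1].

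Suppose that $G$ has no even path, and put $\pi=\pi(\tau_0,\tau_2)$. Then $\rho$ restricts to $\pi$ on $\mathrm{Fix}\,\tau_0$ and to $\pi^{-1}$ on $\mathrm{Fix}\,\tau_2$. The extension $\rho\tau_1\rho^{-1}$ has continuation map
$$\varphi'=\rho\varphi^{-1}\rho^{-1}=\pi\varphi^{-1}\pi .$$
As $\varphi^{-1}\varphi'=(\varphi^{-1}\pi)^2$ is even, the bijection of Lemma 3.1(2) preserves signs. ∎

**Example 3.2.** Let $n=6$. Index rows and columns by involutions with two fixed points. Let $A$ and $B$ be the $0$–$1$ matrices recording when a product of two of them has type $(3,3)$ and $(3,1^3)$ respectively.

Take $\tau_0=(12)(34)$ and $\tau_2=(15)(26)$. The involution $\tau_1=(15)(36)$ shows that the corresponding entry of $AB$ is nonzero. The entry of $BA$ is zero. Indeed, $\tau_1$ would have to share a transposition with $\tau_0$, while each of its transpositions would have to contain exactly one of $3,4$.

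Both matrices are symmetric, so $\mathrm{tr}(A^2B^2)\ne\mathrm{tr}(ABAB)$. Hence the unsigned number of real covers of $\mathbb P^1$ with these four profiles depends on their order. The connected covers here have genus one.

### 3.3. Proof of Theorem 1.4 for $\varepsilon_+$

The indices over $y$ and $y'$ are at most $2$ exactly when $\tau_1$ commutes with $\tau_0$ and $\tau_2$. Up to a factor depending only on $O$, the sign of $f(\tau_1)$ is
$$w(\tau_1)=(-1)^{p(\tau_0,\tau_1)+p(\tau_1,\tau_2)} .$$
The orbits of $\langle\tau_0,\tau_1,\tau_2\rangle$ depend only on $\mathcal A$, and both sides of (1) are products over these orbits. We may therefore assume that there is one orbit. Then $G$ is connected, or has two components exchanged by $\tau_1$. There are three cases.

*There is no even path.* The bijection of Lemma 3.1(2) exchanges $p(\tau_0,\tau_1)$ and $p(\tau_1,\tau_2)$, so it preserves $w$.

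*There are two even paths, exchanged by $\tau_1$.* Each of $\tau_0\tau_1$ and $\tau_1\tau_2$ is an involution which inverts $c$ and exchanges its two cycles. Any two such involutions are conjugate by a rotation of one of the cycles. So the left and right sets coincide.

*There is one path, with $2d$ vertices.* Then $\tau_1$ is $1$ or the reversal $\kappa=c^d$. We have $w(1)=1$. We also have $w(\kappa)=(-1)^{d-1}$, since $\kappa$ fixes the middle edge and exchanges the others in $d-1$ pairs.

The elements $\tau_0c^i$ form two $Z$-conjugacy classes, according to the parity of $i$. The two choices of $\tau_1$ give $i=0,d$ on the left and $i=1,d+1$ on the right. If $d$ is even, both sides of (1) vanish for each class. If $d$ is odd, both sides equal $1$ for each class. ∎

Summing over $\mathcal A$, we see in particular that the operators $T^+_\lambda$ commute.

## 4. The obstruction

### 4.1. Rigid collisions

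**Lemma 4.1.** *Let $\varepsilon$ be a local weight. Fix an extension $\tau_1$, and put $a=\tau_0\tau_1$ and $b=\tau_1\tau_2$.*

1. *If $a$ and $b$ have disjoint supports, then $\varepsilon(f(\tau_1))=\varepsilon(f(\tau_0\tau_1\tau_2))$.*

*Suppose instead that there is exactly one orbit $\Omega$ of $\langle a,b\rangle$ on which both $a$ and $b$ are nontrivial. Suppose that each has a single nontrivial cycle in $\Omega$, that the corresponding component over $D$ is planar, and that $\Omega$ is a union of paths of $G$.*

2. *If these paths are all odd, then $\varepsilon(f(\tau_1))=\varepsilon(f(\tau_1'))$. Here $\tau_1'$ is $\tau_0\tau_1\tau_2$ outside $\Omega$, and on $\Omega$ it is the conjugate of $\tau_1$ by the reversal of all the paths.*
3. *Otherwise $\sum_\kappa\varepsilon(f(\kappa\tau_1\kappa))=0$, where $\kappa$ runs over the group generated by the reversals of the even paths in $\Omega$.*

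*Proof.* Apply (1) to the class $\mathcal A$ of $a$. An element of $\mathcal A$ contributes on the left exactly when $\tau_0$ inverts it, and on the right exactly when $\tau_2$ inverts it.

Outside $\Omega$, the permutation $a$ is a product of cycles of $c$. There it is centralized by $Z$, and inverted by both $\tau_0$ and $\tau_2=\tau_0c$. This proves part 1, and allows us to restrict to $\Omega$ in the other parts.

An element of $Z$ commuting with $a$ defines an automorphism of the sphere obtained by capping the planar component. It fixes the two ramification points over $D$ and the centres of the caps, so it is trivial. Moreover $\tau_0$ inverts every $z\in Z$.

It follows that $\tau_0$ inverts $zaz^{-1}$ if and only if $z^2=1$, and that $\tau_2$ inverts it if and only if $z^2=c^{-1}$. If all cycles of $c$ are odd, each equation has one solution, and the second is the element used in Lemma 3.1(2). Otherwise the second equation has no solution, and the solutions of the first are the elements $\kappa$. ∎

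### 4.2. Proof of Theorem 1.6

If all parts equal $2$, we can use $\varepsilon_+$. So suppose that $\lambda^1$ has a part $r\ge3$. We construct a cover on which every local weight vanishes.

**The cover.** Take sheets $1,\dots,r$ and two more sheets $1',r'$. Put
$$\beta=(r{-}2\ \ r{-}1)(r{-}4\ \ r{-}3)\cdots,\qquad\gamma=(r{-}3\ \ r{-}2)(r{-}5\ \ r{-}4)\cdots,$$
keeping only the factors whose entries are at least $2$. Their transpositions are the edges of the path $2,3,\dots,r-1$.

On new sheets, choose involutions $\sigma,\sigma'$ such that $G(\sigma,\sigma')$ consists of paths whose sizes are the other parts of $\lambda^1$. Consider the chain
$$\Gamma=\big(\beta\sigma,\ \ (1\ r)\beta\sigma,\ \ (r{-}1\ \ r)\gamma\sigma',\ \ \gamma\sigma'\big).$$
Its first and last steps are simple. Its middle step contains the path $2,3,\dots,r,1$, and has profile $(\lambda^1,1,\dots,1)$.

Close up $\Gamma$ by the following steps, in order.

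* Go from $\gamma\sigma'$ to the identity, removing one transposition at a time.
* Insert the chain $(\mathrm{id},u,uv,v,\mathrm{id})$, where $u=(1\ 1')$ and $v=(r\ r')$.
* For each $i\ge2$, choose involutions $\sigma_i,\sigma_i'$ on new sheets whose graph consists of paths of sizes $\lambda^i$. Go from the identity to $\sigma_i$ one transposition at a time, step to $\sigma_i'$, and return one transposition at a time.
* Add sheets until there are $n$, and insert chains $(\mathrm{id},(s\ t),\mathrm{id})$ with $s,t\notin\{1,r,1',r'\}$.
* Go from the identity to $\beta\sigma$, adding one transposition at a time.

Without the chains $(\mathrm{id},(s\ t),\mathrm{id})$, the cover is a union of spheres. Indeed, the component containing $1,\dots,r$ has degree $r+2$ and total ramification $2r+2$. Every other component has some degree $e$ and total ramification $2e-2$.

Each chain $(\mathrm{id},(s\ t),\mathrm{id})$ either joins two components or raises the genus of one by $1$. The bound on $n$ provides at least one added sheet, so we can make the cover connected of genus $g$.

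For a three-step chain $\Delta$ with the same ends as $\Gamma$, write $\varepsilon[\Delta]$ for the weight of the cover obtained by closing up $\Delta$ in this fixed way. In all the chains $\Delta$ below, every term fixes $1'$ and $r'$.

**The relations.** Apply Lemma 4.1(3) to the last two steps of $\Gamma$. Here $\Omega=\{1,\dots,r\}$, with paths $1,r$ and $2,\dots,r-1$. The component is planar by the Riemann–Hurwitz formula. The reversals of the even paths commute with all terms of $\Gamma$ except the third. Hence
$$\sum_\kappa\varepsilon[\kappa\Gamma\kappa]=0.\tag{2}$$
For odd $r$, the group is generated by $\kappa_1=(1\ r)$. For even $r$, it is generated by $\kappa_1$ and $\iota:i\mapsto r+1-i$. We show that all terms of (2) are equal.

First, $\varepsilon[\kappa_1\Delta\kappa_1]=\varepsilon[\Delta]$. To see this, relabel the sheets by $(1\ r)(1'\ r')$. The only effect on the closing chain is to replace $(\mathrm{id},u,uv,v,\mathrm{id})$ by $(\mathrm{id},v,uv,u,\mathrm{id})$. Two applications of Lemma 4.1(1) undo this. That settles the case of odd $r$.

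For even $r$, consider
$$\Gamma'=\big(\beta\sigma,\ \ (1\ 2)(r{-}1\ \ r)\gamma\sigma',\ \ (r{-}1\ \ r)\gamma\sigma',\ \ \gamma\sigma'\big).$$
Lemma 4.1(2) applies to its first two steps, with the odd paths $1$ and $2,\dots,r$. The reversal $i\mapsto r+2-i$ of the second path conjugates
$$(1\ 2)(r{-}1\ \ r)\gamma=(1\ 2)(3\ 4)\cdots(r{-}1\ \ r)$$
to $(1\ r)\beta$. Thus $\varepsilon[\Gamma']=\varepsilon[\Gamma]$. The conjugate collision gives $\varepsilon[\iota\Gamma'\iota]=\varepsilon[\iota\Gamma\iota]$.

Finally, $\iota\Gamma'\iota$ differs from $\Gamma'$ only in the order of its last two steps, which are the disjoint transpositions $(1\ 2)$ and $(r{-}1\ \ r)$. By Lemma 4.1(1) they have the same weight.

So all terms of (2) are equal, and $\varepsilon[\Gamma]=0$. ∎

**Remark 4.2.** The only relabelling in this proof involves the sheets $1,r,1',r'$. The obstruction therefore persists if the covers are rigidified by marking a real point on one of the other sheets.

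### 4.3. Proof of Theorem 0.3

Existence follows from Theorem 1.4. If $R$ contains $2$ and some $r\ge3$, non-existence follows from Theorem 1.6. It remains to treat $R=\{1,e\}$ with $e\ge4$ even.

We use two results on rational functions.

* Suppose positive integers $m_i\le N-1$ have sum $2N-2$. Then there is a rational function of degree $N$ with indices $m_i+1$ at given general points. In fact the number of such functions, up to automorphisms of the target, is the dimension of the $\mathfrak{sl}_2$-invariants in $\bigotimes_i\mathrm{Sym}^{m_i}\mathbb C^2$ [Sch].
* A rational function whose critical points are all real becomes real after composition with a Möbius transformation [EG].

Let $d$ be $2$ or $2e-4$. These results give a real rational function $h$ with index $d/2$ at $0$, index $e/2$ at $\infty$, index $e$ at two or three positive points, and no other ramification. The number of positive points is chosen to make the total ramification even.

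The values of $h$ at these points can be moved independently by small real deformations, so we may take them to be distinct. After a real change of coordinate on the target, $B_d(x)=h(x^2)$ has a local minimum of index $d$ at $0$, with value $0$. Its other ramification points have index $e$ and lie over other real points.

Let $O$ be the disjoint union of $B_2$ and $B_{2e-4}$ over the complement of a small disc $D$ about $0$. Number the sheets belonging to the two minima so that, on these sheets,
$$\begin{aligned}
\tau_0&=(1\ 2)(3\ 4)\cdots(2e{-}3\ \ 2e{-}2),\\
\tau_2&=\big[(4\ 5)\cdots(e{-}2\ \ e{-}1)\big]\,(3\ \ e{+}1)\,\big[(e{+}2\ \ e{+}3)\cdots(2e{-}4\ \ 2e{-}3)\big].
\end{aligned}$$
The brackets are empty for $e=4$. The two paths are $1,2$ and $e,e-1,\dots,3,e+1,\dots,2e-2$. Put
$$\tau_1=\big[(2\ 3)\cdots(e{-}2\ \ e{-}1)\big]\big[(e{+}1\ \ e{+}2)\cdots(2e{-}3\ \ 2e{-}2)\big]$$
on these sheets, and $\tau_1=\tau_0=\tau_2$ on the others.

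Then $\tau_0\tau_1$ and $\tau_1\tau_2$ are $e$-cycles, on the paths $1,\dots,e$ and $2,3,e+1,\dots,2e-2$. The ramified component over $D$ is an annulus. So $f(\tau_1)$ is a real rational function with real branch points and indices in $\{1,e\}$.

Lemma 4.1(3) gives four covers whose weights sum to zero. The two reversals are induced by the symmetries $x\mapsto-x$ of $B_2$ and $B_{2e-4}$, so the four covers are isomorphic. Their weight is therefore zero, and no local sign rule exists. ∎

## 5. Growth of the invariants

### 5.1. Rational functions of large degree

The following is the counterpart of the logarithmic equivalence proved for polynomials in [IZ].

**Proposition 5.1.** *Fix partitions $\lambda^1,\dots,\lambda^k$ with odd parts at least $3$. Let $N_n$ be the number of real rational functions of degree $n$ with real branch points, of which $k$ have profiles $(\lambda^i,1,\dots,1)$ and the rest have profile $(3,1^{n-3})$. Then $\log N_n\sim n\log n$, and the same holds for the complex count.*

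*Proof.* A complex cover with these branch points is determined by the planar map $f^{-1}(\mathbb{RP}^1)$, the two-colouring of its faces, and the values of $f$ at its vertices, which are the ramification points. There are $O(n)$ edges, at most $n$ vertices, and at most $n$ branch points. The number of planar maps grows exponentially in the number of edges [T]. So both counts are at most $C^nn^n$ for some constant $C$.

For the lower bound, Remark 0.2 allows us to choose the order of the branch points. For $l\ge2$, the function
$$H_l(z)=z\,\frac{(l-1)z^l+l+1}{(l+1)z^l+l-1}$$
commutes with reflection in the unit circle. The numerator of its derivative is $(l^2-1)(z^l-1)^2$, and it fixes the $l$-th roots of unity. So it is a real cover with $l$ real triple points and no other ramification.

Fix $l$. Take the disjoint union of $q$ copies of $H_l$, one copy of $H_{l'}$, and the polynomials $\int\prod_{j=1}^{(e-1)/2}(x-j)^2\,dx$, one for each part $e$ of each $\lambda^i$. Place the totally ramified point of each polynomial over the appropriate special branch point.

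We can join two components using three consecutive triple points. The cover $H_3$ has two real sheets and one conjugate pair of sheets. Over a small disc, substitute it for one real sheet of each component and a new conjugate pair of trivial sheets. Joining all components in a tree gives a real rational function.

Its degree is $q(l+3)+l'$ plus a constant, so every large $n$ is reached with $2\le l'\le l+4$. The $ql$ branch points of the copies of $H_l$ can be distributed among them in $(ql)!/(q!\,(l!)^q)$ ways. The resulting covers are pairwise non-isomorphic, even as complex covers, and each has at most $n$ automorphisms.

The logarithm of either count is therefore at least $\big(\frac{l-1}{l+3}+o(1)\big)n\log n$. Now let $l\to\infty$. ∎

### 5.2. Covers of large genus

Write $T_j=T^+_{(2^j,1^{n-2j})}$. The matrix $T_1$ is the adjacency matrix of the graph on involutions in which an edge adds or removes a transposition. Let $\zeta_n$ be its largest eigenvalue.

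**Proposition 5.2.** *Fix $n\ge2$ and profiles $(2^{j_i},1^{n-2j_i})$ at $k$ real points of $\mathbb P^1$. Add $s$ real simple branch points, with $s+\sum j_i$ even. As $s\to\infty$, the $\varepsilon_+$-signed number of connected covers is asymptotic to $C\zeta_n^s$ with $C>0$. The unsigned number is $O(\zeta_n^s)$, uniformly in the order of the branch points.*

Thus the lower bound given by the signed count is sharp up to a constant factor.

*Proof.* The graph is connected and bipartite. By the Perron–Frobenius theorem, $\pm\zeta_n$ are simple eigenvalues and all others are smaller in modulus. The corresponding eigenvectors are a positive function $\psi$ and the function $\mathrm{sgn}\cdot\psi$.

Since $T_j$ commutes with $T_1$, we have $T_j\psi=t_j\psi$, and $T_j$ acts on $\mathrm{sgn}\cdot\psi$ by $(-1)^jt_j$. The row of $T_j$ indexed by the identity is nonzero and has no negative entries, so $t_j>0$. By Proposition 2.1, the signed count is
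$$\frac1{n!}\mathrm{tr}\Big(T_1^s\prod_iT_{j_i}\Big)\sim\frac{2\,\zeta_n^s}{n!}\prod_it_{j_i}.$$
The bound on the unsigned count follows by taking operator norms.

A simple ramification point over a real branch point is real. So for a disconnected cover, all the involutions preserve some proper subset of the sheets. Such involutions span a proper subgraph, which has smaller spectral radius. Disconnected covers therefore contribute $o(\zeta_n^s)$. ∎

## References

[AN] A. Alexeevski and S. Natanzon, *Noncommutative two-dimensional topological field theories and Hurwitz numbers for real algebraic curves*, Selecta Math. 12 (2006).

[D1] Y. Ding, *On the lower bounds for real double Hurwitz numbers*, J. Algebraic Combin. 57 (2023).

[D2] Y. Ding, *Real polynomial Hurwitz numbers*, arXiv:2506.16879.

[DLLY] Y. Ding, K. Li, H. Liu and D. Yan, *The uniform asymptotics for real double Hurwitz numbers with triple ramification*, preprint.

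[EG] A. Eremenko and A. Gabrielov, *Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry*, Ann. of Math. 155 (2002).

[ER] B. El Hilany and J. Rau, *Signed counts of real simple rational functions*, arXiv:1712.05639.

[FS] G. Frobenius and I. Schur, *Über die reellen Darstellungen der endlichen Gruppen*, Sitzungsber. Preuss. Akad. Wiss. (1906).

[GMR] M. Guay-Paquet, H. Markwig and J. Rau, *The combinatorics of real double Hurwitz numbers with real positive branch points*, arXiv:1409.8095.

[Gui] T. Guidoni, *Signed Real Hurwitz numbers*, arXiv:2311.16032.

[Gun] S. Gunningham, *Spin Hurwitz numbers and topological quantum field theory*, arXiv:1201.1273.

[HM] J. Harris and D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982).

[IRS] N. Inglis, R. Richardson and J. Saxl, *An explicit model for the complex representations of $S_n$*, Arch. Math. 54 (1990).

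[IZ] I. Itenberg and D. Zvonkine, *Hurwitz numbers for real polynomials*, arXiv:1609.05219.

[Mac] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.

[R] J. Rau, *Lower bounds and asymptotics of real double Hurwitz numbers*, arXiv:1805.08997.

[Sch] I. Scherbak, *Rational functions with prescribed critical points*, Geom. Funct. Anal. 12 (2002).

[T] W. T. Tutte, *A census of planar maps*, Canad. J. Math. 15 (1963).
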